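\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\UI}{\mathbf{I}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\vp}{\boldsymbol{\psi}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\qv}{\langle w\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Zeta functions of quantum graphs with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
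\maketitle

\begin{abstract}
Harrison and Kirsten expressed the zeta function and spectral determinant of the Laplace operator on a metric graph through its vertex matching conditions. We extend their theorem to Sturm--Liouville operators with arbitrary self-adjoint matching conditions, a distributional potential of class $H^{-1}$, and an impedance $\ue^{w}$ for which $w$ is only assumed to have one-sided limits. The determinant, defined by a one-sided derivative of the zeta function at the origin, exists if and only if $w$ has a finite quadratic variation in an averaged sense. It equals the classical expression times an explicit factor of It\^o type, and this factor is one exactly when the quadratic variation vanishes. We also show that the Sobolev exponent of $w$ locates the first singularity of the zeta function in the right half-plane after the Weyl pole, and we describe the continuation past the imaginary axis for H\"older exponents above $1/4$. The classical formula holds for every H\"older exponent above $1/2$. At exponent $1/2$ it can fail, and the imaginary axis can be a natural boundary of the zeta function.
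\end{abstract}

\section{Introduction}

A quantum graph is a collection of intervals, the bonds, with a differential operator whose domain is fixed by matching conditions at the vertices \cite{KS,Kuc}. If $\lambda_0\leqslant\lambda_1\leqslant\dots$ are the eigenvalues of the operator $H$, its spectral zeta function and spectral determinant are
\begin{equation}\label{eq:zeta}
\zeta(s)=\sum_{\lambda_j\neq0}\lambda_j^{-s}\ ,\qquad {\det}'H=\exp\big(-\zeta'(0)\big)\ ,
\end{equation}
where a branch of the logarithm is fixed for the finitely many negative eigenvalues. The series converges only for $\re s>1/2$, so the determinant depends on an analytic continuation.

Harrison and Kirsten \cite{HK} carried out this continuation for the Laplace operator on a generic graph with general self-adjoint matching conditions. They found that the determinant is a normalized value of a secular function. For $\delta$-type conditions there is an earlier formula of Friedlander \cite{Fr}. Harrison, Kirsten and Texier \cite{HKT} added smooth potentials, following a conjecture of Texier \cite{Te}, and Jorgenson, Karlsson and Smajlovi\'c \cite{JKS} recently expanded the determinant of the standard Laplacian over spanning forests. On an interval, operators with smooth coefficients are treated in \cite{BFK,LT}. For the expression $r^{-1}(-(p\psi')'+q\psi)$, Gesztesy and Kirsten \cite{GK} and Fucci, Gesztesy, Kirsten and Stanfill \cite{FGKS} allow an integrable $q$, but require $pr$ and $(pr)'/r$ to be absolutely continuous. Fucci and Stanfill \cite{FS} add finitely many point interactions and continue the zeta function to the origin in examples. Singular endpoints, which we do not consider, are studied in \cite{Le,FPS}.

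The general determinant formulae in these works rely on the leading coefficients being differentiable away from finitely many points. Here we remove that assumption and determine when the determinant exists and what it is. On a graph with $B$ bonds, of lengths $L_b$ and total length $\cL$, we consider
\begin{equation}\label{eq:H}
H\psi=\frac1a\big(-(a\psi')'+\sigma'\psi\big)\ ,\qquad a=\ue^{w}\ .
\end{equation}
\emph{Throughout the article $\sigma$ is real and square integrable, $w$ is real and regulated (it has finite one-sided limits at every point of every bond), and the matching conditions are given by matrices $\A,\B$ with $\A\B^\dagger=\B\A^\dagger$ and $\rk(\A,\B)=2B$.} No genericity is assumed, and zero and negative eigenvalues are allowed. A three-coefficient expression reduces to (\ref{eq:H}) with the impedance $a=\sqrt{pr}$.

Let $\va$ be the diagonal matrix of the $2B$ values of $a$ at the ends of the bonds. The polynomial $\det(\A-t\B\va)$ has degree $N=\rk\B$, and we denote its leading coefficient by $c_N$. The normalized secular function is the entire function
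\begin{equation}\label{eq:F}
F(\gamma)=\frac{2^B\sqrt{\det\va}}{c_N}\,\det\big(\A+\B M(\gamma)\big)\prod_{b=1}^BS_b(L_b;\gamma)\ ,
\end{equation}
where the sine-type solutions $S_b$ and the Dirichlet-to-Neumann matrix $M$, at energy $-\gamma$, are defined in Section \ref{sec:model}. With $n=\dim\ker H$ we put
\[
\zeta_0=\frac{N-B}{2}-n\ ,\qquad \cD=\frac{F^{(n)}(0)}{n!}\ .
\]
These are the classical values of $\zeta(0)$ and ${\det}'H$. We say that $H$ has a \emph{one-sided determinant} if $\zeta(s)-\frac{\cL}{\pi(2s-1)}$ continues holomorphically to $\re s>0$ and
\[
\zeta'(0)=\lim_{s\downarrow0}\frac{\zeta(s)-\zeta_0}{s}
\]
exists and is finite. Then ${\det}'H$ is defined by (\ref{eq:zeta}). If this continuation is also holomorphic at the origin, the definition is the usual one.

The roughness of the impedance is measured by
\begin{equation}\label{eq:E}
E(s)=s\sum_{b=1}^B\int_0^{L_b}\!\!\int_0^{L_b}\frac{|w_b(x)-w_b(x')|^2}{|x-x'|^{2-2s}}\,\ud x\,\ud x'=2s\int_0^\infty h^{2s-2}D(h)\,\ud h\ ,
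\end{equation}
where $D(h)=\sum_b\int_0^{L_b-h}|w_b(x+h)-w_b(x)|^2\,\ud x$ and bonds shorter than $h$ are omitted. The integrals converge for $\re s>1/2$, and for real $s>0$ they define $E(s)\in[0,\infty]$. When it exists, we call
\[
\qv=\lim_{s\downarrow0}E(s)
\]
the \emph{quadratic variation} of $w$. By (\ref{eq:E}) it equals $\lim_{h\downarrow0}D(h)/h$ whenever the latter limit exists, so it is an averaged form of the quadratic variation of Russo and Vallois \cite{RV}. It is also an analogue, at the exponent $1/2$, of the limit of Sobolev seminorms in \cite{BBM}. Sums and products over $\Delta$ run over the jumps $\Delta=w(x+)-w(x-)$ at interior points of the bonds. Our main result is the following.

\begin{theorem}\label{thm:det}
The operator $H$ has a one-sided determinant if and only if $\qv$ exists and is finite. In that case $\sum\Delta^2\leqslant\qv$ and
\begin{equation}\label{eq:main}
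{\det}'H=\cD\,\exp\Big(-\frac18\Big(\qv-\sum\Delta^2\Big)\Big)\prod\sech\frac\Delta2\ .
\end{equation}
In particular ${\det}'H=\cD$ if and only if $\qv=0$.
\end{theorem}

For $0<s<1/2$ the number $E(s)$ is finite exactly when every $w_b$ lies in the Sobolev space $H^{1/2-s}$. The next theorem therefore says that the spectrum determines the Sobolev exponent of $w$ whenever this exponent is below $1/2$.

\begin{theorem}\label{thm:abscissa}
Let $s_*=\inf\{s>0:E(s)<\infty\}$, so that $0\leqslant s_*\leqslant1/2$. The function $\zeta(s)-\frac{\cL}{\pi(2s-1)}$ continues holomorphically to $\re s>s_*$. If $s_*>0$ it is singular at $s_*$.
\end{theorem}

Under a mild H\"older condition the continuation can be followed beyond the imaginary axis. This includes cases in which $\zeta$ reaches the origin only after passing other singularities.

\begin{theorem}\label{thm:holder}
Suppose that every $w_b$ is H\"older continuous of exponent $\alpha\in(0,1/2]$, and that $D(h)=O(h^{2\theta})$ for some $\theta\in[\alpha,1]$ with $\alpha+\theta>1/2$. Let $s_1=\max\{1/2-\alpha-\theta,\,-\alpha/2\}$, which is negative. Then
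\[
X(s)=\zeta(s)-\frac{\sin\pi s}{\pi}\Big(\frac{2s\cL}{2s-1}+2^{2s-3}\,\Gamma(2-2s)\,E(s)\Big)
\]
continues holomorphically from $1/2<\re s<1$ to $s_1<\re s<1$, with $X(0)=\zeta_0$ and $\exp(-X'(0))=\cD$. Hence, if $E$ continues within this strip to a function holomorphic at $0$, so does $\zeta$, and
\[
\zeta(0)=\zeta_0\ ,\qquad\exp\big(-\zeta'(0)\big)=\cD\,\ue^{-E(0)/8}\ .
\]
\end{theorem}

One may always take $\theta=\alpha$, so Theorem \ref{thm:holder} applies to every H\"older exponent above $1/4$.

As in \cite{HK}, we obtain $\zeta$ from a secular function at negative energies. The WKB expansion of that function is no longer available. We replace it by an exact formula with a non-negative remainder, and show that the remainder is asymptotically a quadratic form in $w$ plus a sum over the jumps. The idea of comparing such a nonlinear spectral quantity with a Sobolev-type quadratic form comes from work on conservation laws and spectral entropy \cite{KVZ,KT,BD}. The potential is absorbed into the impedance by means of a positive solution, which is the device behind the Miura map \cite{KPST}.

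Section \ref{sec:model} defines the operator. Section \ref{sec:bond} contains the main estimates, in the simplest setting of one bond without a potential. In Section \ref{sec:graph} we pass to a general graph and derive an integral representation of its zeta function, from which the three theorems are deduced in Section \ref{sec:proofs}. Section \ref{sec:compare} compares them with known determinants. In Section \ref{sec:critical} we work out Brownian and lacunary impedances, which show that the exponent $1/2$ is sharp for the classical formula.

\section{Quantum graph model}\label{sec:model}

Bond $b$ is the interval $[0,L_b]$. A regulated function is bounded and has at most countably many discontinuities. After changing countably many values we may therefore assume that $w_b$ is right-continuous, and continuous at $L_b$. The Hilbert space is $\bigoplus_bL^2([0,L_b],a_b\,\ud x)$. Following Savchuk and Shkalikov \cite{SS}, see also \cite{GM}, we interpret (\ref{eq:H}) through a quasi-derivative,
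\[
\psi^{[1]}=a\psi'-\sigma\psi\ ,\qquad\tau\psi=-\frac1a\big((\psi^{[1]})'+\sigma\psi'\big)\ ,
\]
where $\psi$ and $\psi^{[1]}$ are absolutely continuous on each bond. The boundary values are collected in
\begin{align*}
\vp&=\big(\psi_1(0),\dots,\psi_B(0),\psi_1(L_1),\dots,\psi_B(L_B)\big)^T\ ,\\
\vp^{[1]}&=\big(\psi^{[1]}_1(0),\dots,\psi^{[1]}_B(0),-\psi^{[1]}_1(L_1),\dots,-\psi^{[1]}_B(L_B)\big)^T\ ,
\end{align*}
and the diagonal of $\va$ is ordered like $\vp$. The operator $H$ acts as $\tau$ on those $\psi$ for which $\tau\psi$ is square integrable and
\begin{equation}\label{eq:mc}
\A\vp+\B\vp^{[1]}=\vz\ .
\end{equation}

Let $P$ be the orthogonal projection onto $(\ker\B)^\perp$, which has rank $N$. Kuchment \cite{Kuc} showed that (\ref{eq:mc}) is equivalent to $(\UI-P)\vp=\vz$ and $P\vp^{[1]}=\Lambda\vp$, for a Hermitian matrix $\Lambda=P\Lambda P$. Integration by parts then identifies $H$ as the operator of the form
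\begin{equation}\label{eq:form}
\sum_b\int_0^{L_b}\big(a|\psi'|^2-2\sigma\re(\overline\psi\psi')\big)\,\ud x+\vp^\dagger\Lambda\vp
\end{equation}
on the functions in $\bigoplus_bH^1(0,L_b)$ with $(\UI-P)\vp=\vz$. For every $\epsilon>0$ we have $\|\psi\|_\infty\leqslant\epsilon\|\psi'\|_2+c_\epsilon\|\psi\|_2$, so the terms with $\sigma$ and $\Lambda$ have relative form bound zero. Thus $H$ is self-adjoint and bounded below, with discrete spectrum.

Two matrices of full rank with the same kernel differ by an invertible left factor, so $(\A,\B)=\T(\UI-P-\Lambda,P)$ with $\det\T\neq0$. For any matrix $M$, the matrix $\UI-P-\Lambda+PM$ is block triangular. Hence
\begin{equation}\label{eq:block}
\det(\A+\B M)=\det\T\;{\det}_P(M-\Lambda)\ ,
\end{equation}
where ${\det}_P$ is the determinant of the compression to the range of $P$, equal to $1$ if $N=0$. In particular $\det(\A-t\B\va)$ has degree $N$ and $c_N=(-1)^N\det\T\,{\det}_P\,\va\neq0$.

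The equation $\tau\psi=-\gamma\psi$ is the trace-free system with integrable coefficients
\begin{equation}\label{eq:system}
\frac{\ud}{\ud x}\begin{pmatrix}\psi\\ \psi^{[1]}\end{pmatrix}=\begin{pmatrix}\sigma/a&1/a\\ \gamma a-\sigma^2/a&-\sigma/a\end{pmatrix}\begin{pmatrix}\psi\\ \psi^{[1]}\end{pmatrix}\ .
\end{equation}
Let $C_b(x;\gamma)$ and $S_b(x;\gamma)$ be its solutions on bond $b$ with $(\psi(0),\psi^{[1]}(0))$ equal to $(1,0)$ and $(0,1)$ respectively. They are entire in $\gamma$ and satisfy $C_bS_b^{[1]}-C_b^{[1]}S_b=1$. Write $\mathbf C=\diag\{C_b(L_b;\gamma)\}$, and define $\mathbf S,\mathbf C^{[1]},\mathbf S^{[1]}$ in the same way. The Dirichlet-to-Neumann matrix is
\begin{equation}\label{eq:M}
M(\gamma)=\begin{pmatrix}-\mathbf C\mathbf S^{-1}&\mathbf S^{-1}\\ \mathbf S^{-1}&-\mathbf S^{[1]}\mathbf S^{-1}\end{pmatrix}\ .
\end{equation}

The usual models are special cases. For an integrable potential we take $\sigma$ to be a primitive. Rewriting conditions on $a\psi'$ in terms of $\psi^{[1]}$ replaces $\A$ by $\A+\B\Sigma$ with $\Sigma$ real and diagonal. This preserves self-adjointness and changes none of $\A+\B M$, $S_b$ and $c_N$. A magnetic potential can be gauged into phases in $\A$ and $\B$. Finally, let $p,r>0$ with $1/p,r,q$ integrable in a variable $\xi$. The substitution $\ud x=\sqrt{r/p}\,\ud\xi$, which needs no smoothness, turns $r^{-1}(-(p\psi')'+q\psi)$ into (\ref{eq:H}) with $a=\sqrt{pr}$. Our hypothesis is then that $\log(pr)$ is regulated.

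\section{A single bond without a potential}\label{sec:bond}

In this section there is one bond $[0,L]$, with $\sigma=0$ and $\gamma=t^2$, $t>0$. All asymptotic statements in $t$ refer to $t\to\infty$. We extend $w$ to the real line by the constants $w(0)$ and $w(L)$, and put $\Omega=\sup w-\inf w$.

\subsection{The Riccati equation.}

Let $\psi_+$ solve $(a\psi')'=t^2a\psi$ with $\psi_+(0)=1$ and $\psi_+^{[1]}(0)=ta(0)$. It equals $\ue^{tx}$ for $x\leqslant0$, and both $\psi_+$ and $\psi_+^{[1]}$ are positive and increasing. The function $u=\log\big(\psi_+^{[1]}/(t\psi_+)\big)$ satisfies the first of the equations
\begin{equation}\label{eq:riccati}
u'=-2t\sinh(u-w)\ ,\qquad v'=-2t\,(v-w)\ .
\end{equation}
The second equation defines the linearization $v$, with $u=v=w(0)$ for $x\leqslant0$. We write
\[
y=u-w\ ,\qquad z=v-w\ .
\]
Since $(\log\psi_+)'=t\ue^{y}=t\cosh y-u'/2$, we have the exact formula
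\begin{equation}\label{eq:exact}
\log\psi_+(L)=tL+\frac{w(0)-u(L)}{2}+R(t)\ ,\qquad R(t)=t\int_0^L(\cosh y-1)\,\ud x\geqslant0\ .
\end{equation}
No derivative of $w$ appears in it.

\begin{lemma}\label{lem:average}
The functions $u$ and $v$ take values in $[\inf w,\sup w]$. If $c$ lies in this interval and $x_0<x$, then
\[
\max\big\{|u(x)-c|,\,|v(x)-c|\big\}\leqslant\sup_{(x_0,x)}|w-c|+\Omega\,\ue^{-2t(x-x_0)}\ .
\]
\end{lemma}

\begin{proof}
We have $u'=-2t\nu(u-w)$ with $\nu=(\sinh y)/y\geqslant1$. Solving this as a linear equation shows that $u(x)$ is a weighted average of $u(x_0)$ and of the values of $w$ on $(x_0,x)$. The weight of $u(x_0)$ is $\exp(-2t\int_{x_0}^x\nu)\leqslant\ue^{-2t(x-x_0)}$. The choice $x_0=0$ gives the first assertion, and the second follows. For $v$ take $\nu=1$.
\end{proof}

In particular $u(x)$ and $v(x)$ tend to $w(x-)$ for each fixed $x$. Let $\rho(t)$ be $t^{-1}$ plus the oscillations of $w$ on the two intervals of length $t^{-1}\log t$ at the ends of the bond. Then $\rho(t)\to0$, and Lemma \ref{lem:average} gives
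\begin{equation}\label{eq:ends}
y(L)=O(\rho)\ ,\qquad z(L)=O(\rho)\ .
\end{equation}
If $w\in C^\alpha$, where we always take $0<\alpha\leqslant1/2$, we put $\rho_\alpha=(t^{-1}\log t)^\alpha$. In that case $\rho=O(\rho_\alpha)$, and Lemma \ref{lem:average} with $c=w(x)$ and $x-x_0=t^{-1}\log t$ gives $y,z=O(\rho_\alpha)$ uniformly in $x$.

\begin{lemma}\label{lem:solutions}
At $x=L$ and $\gamma=t^2$,
\[
S=\frac{\ue^{tL+R(t)}}{2t\sqrt{a(0)a(L)}}\big(1+O(\rho)\big)\ ,\quad\frac CS=t\big(a(0)+O(\rho)\big)\ ,\quad\frac{S^{[1]}}{S}=t\big(a(L)+O(\rho)\big)\ .
\]
\end{lemma}

\begin{proof}
Let $\psi_-$ be the solution with $\psi_-(L)=1$ and $\psi_-^{[1]}(L)=-ta(L)$, and put
\[
m_+=\ue^{u(L)}\ ,\qquad m_-=-\frac{\psi_-^{[1]}(0)}{t\psi_-(0)}\ ,\qquad\eta=\frac1{\psi_+(L)\psi_-(0)}\ .
\]
Apply (\ref{eq:exact}) and (\ref{eq:ends}) to the bond and to its reflection. This gives $m_+=a(L)+O(\rho)$, $m_-=a(0)+O(\rho)$ and $\eta=O(\ue^{-2tL})$. Comparing initial values,
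\[
S(x)=\frac{\psi_+(x)\psi_-(0)-\psi_-(x)}{t\,\psi_-(0)\,(a(0)+m_-)}\ ,\qquad C(x)=\psi_+(x)-ta(0)S(x)\ .
\]
At $x=L$ we therefore have
\[
S=\frac{(1-\eta)\,\psi_+(L)}{t\,(a(0)+m_-)}\ ,\qquad\frac CS=t\,\frac{m_-+\eta a(0)}{1-\eta}\ ,\qquad\frac{S^{[1]}}S=t\,\frac{m_++\eta a(L)}{1-\eta}\ .
\]
The lemma follows on inserting (\ref{eq:exact}).
\end{proof}

\subsection{The quadratic term.}

Linearizing $R$ suggests the first of the following two quantities,
\begin{equation}\label{eq:Q}
Q_1(t)=\frac t2\int_0^Lz^2\,\ud x\ ,\qquad Q(t)=\frac{t^2}{2}\int_0^\infty\ue^{-2th}D(h)\,\ud h\ .
\end{equation}
They differ only by end effects.

\begin{lemma}\label{lem:quadratic}
We have $Q_1-Q=o(1)$. If $w\in C^\alpha$ then $Q_1-Q=O(\rho_\alpha^2)$.
\end{lemma}

\begin{proof}
Put $\delta_h(x)=w(x-h)-w(x)$ and $\overline D(h)=\|\delta_h\|^2$, where the norm is that of $L^2(\mathbb R)$. Then
\[
z=\int_0^\infty\delta_h\,2t\ue^{-2th}\,\ud h\ ,\qquad 2(\delta_h,\delta_{h'})=\overline D(h)+\overline D(h')-\overline D(|h-h'|)\ .
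\]
If $h$ and $h'$ are independent with density $2t\ue^{-2th}$, then $|h-h'|$ has the same density. Hence $\|z\|^2=t\int_0^\infty\ue^{-2th}\overline D(h)\,\ud h$. Moreover $z=0$ for $x\leqslant0$ and $z=z(L)\ue^{-2t(x-L)}$ for $x\geqslant L$. Therefore
\[
Q_1(t)+\frac{z(L)^2}{8}=\frac{t^2}{2}\int_0^\infty\ue^{-2th}\,\overline D(h)\,\ud h\ .
\]
For $h\leqslant L$,
\[
\overline D(h)-D(h)=\int_0^h|w(x)-w(0)|^2\,\ud x+\int_{L-h}^L|w(x)-w(L)|^2\,\ud x\ .
\]
As $h\downarrow0$ this is $o(h)$, and it is $O(h^{1+2\alpha})$ if $w\in C^\alpha$. For $h\geqslant L$ the difference is $O(h)$. Together with (\ref{eq:ends}) these bounds prove the lemma.
\end{proof}

\subsection{The nonlinear terms and the jumps.}

Let $g(\Delta)=\log\cosh(\Delta/2)-\Delta^2/8$, which is $O(\Delta^4)$. We define $J=\sum g(\Delta)$ if $\sum\Delta^2<\infty$, and $J=0$ otherwise.

\begin{lemma}\label{lem:nonlinear}
We have
\[
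R=Q+J+o(1+Q)\ ,\qquad\liminf_{t\to\infty}Q(t)\geqslant\frac18\sum\Delta^2\ .
\]
If $w\in C^\alpha$ then $R-Q=O\big(\rho_\alpha^2(1+Q)\big)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quadratic} we may replace $Q$ by $Q_1$.

\emph{Step 1: intervals on which $y$ and $z$ are small.} Let $d=u-v=y-z$. By (\ref{eq:riccati}), $d'=-2t(\sinh y-\sinh z)-2t(\sinh z-z)$. Since $d\,(\sinh y-\sinh z)\geqslant d^2$, it follows that
\[
d\,d'\leqslant-t\,d^2+t\,(\sinh z-z)^2\ .
\]
Suppose that $|y|,|z|\leqslant\epsilon\leqslant1$ on an interval $I$ with left end $x_I$. There $|\sinh z-z|\leqslant\epsilon^2|z|$, and integration gives
\[
t\int_Id^2\leqslant\frac12\,d(x_I)^2+\epsilon^4\,t\int_Iz^2\ .
\]
Using $y^4\leqslant2\epsilon^2(z^2+d^2)$ we also have on $I$
\[
\Big|\cosh y-1-\frac{z^2}2\Big|\leqslant\frac{y^4}{20}+|zd|+\frac{d^2}2\leqslant\epsilon^2z^2+2\epsilon^{-2}d^2\ .
\]
Combining the two estimates,
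\begin{equation}\label{eq:small}
t\int_I\Big|\cosh y-1-\frac{z^2}2\Big|\leqslant3\epsilon^2\,t\int_Iz^2+\epsilon^{-2}d(x_I)^2\ .
\end{equation}
If $w\in C^\alpha$ we can take $I=[0,L]$, with $\epsilon$ a constant multiple of $\rho_\alpha$. As $d(0)=0$, this proves the last assertion.

\emph{Step 2: layers behind the jumps.} In general, fix $\epsilon\in(0,1]$. Since $w$ is regulated, there is a partition $0=x_0<\dots<x_m=L$ such that its oscillation on each open interval $(x_i,x_{i+1})$ is at most $\epsilon/2$. Let $\Delta_i=w(x_i+)-w(x_i-)$ for $0\leqslant i<m$. Every jump of modulus greater than $\epsilon/2$ is among the $\Delta_i$. Fix $T>0$ with $\Omega\ue^{-2T}\leqslant\epsilon/2$. For large $t$, split $(x_i,x_{i+1})$ into the layer $(x_i,x_i+T/t]$ and the remaining interval $I_i$. Lemma \ref{lem:average} with $c=w(x)$ shows that $|y|,|z|\leqslant\epsilon$ on $I_i$, so (\ref{eq:small}) applies there.

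In the layer put $x=x_i+\xi/t$. As $t\to\infty$ the initial values $u(x_i)$ and $v(x_i)$ tend to $w(x_i-)$, while $w(x)\to w(x_i+)$ uniformly for $0<\xi\leqslant T$. By Gronwall's inequality $y$ and $z$ converge, uniformly for these $\xi$, to the solutions of
\[
Y'=-2\sinh Y\ ,\qquad Z'=-2Z\ ,\qquad Y(0)=Z(0)=-\Delta_i\ .
\]
The layer therefore contributes $\int_0^T(\cosh Y-1)\,\ud\xi+o(1)$ to $R$, and $\frac12\int_0^TZ^2\,\ud\xi+o(1)$ to $Q_1$. The value of $d$ at the left end of $I_i$ tends to $Y(T)-Z(T)$. Both $Y$ and $Z$ tend monotonically to zero, and
\[
\int_0^\infty(\cosh Y-1)\,\ud\xi=\int_0^{|\Delta_i|}\frac{\cosh Y-1}{2\sinh Y}\,\ud Y=\log\cosh\frac{\Delta_i}2\ ,\qquad\frac12\int_0^\infty Z^2\,\ud\xi=\frac{\Delta_i^2}8\ .
\]

\emph{Step 3: conclusion.} Sum over $i$, let $t\to\infty$, and then let $T\to\infty$ with the partition fixed. We obtain
\[
\limsup_{t\to\infty}\Big(\Big|R-Q_1-\sum_ig(\Delta_i)\Big|-6\epsilon^2Q_1\Big)\leqslant0\ ,\qquad\liminf_{t\to\infty}Q_1\geqslant\frac18\sum_i\Delta_i^2\ .
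\]
As $\epsilon\downarrow0$ the second inequality gives the stated lower bound. If $\sum\Delta^2<\infty$, then $\sum_ig(\Delta_i)\to J$ as $\epsilon\downarrow0$, and the first inequality gives $R=Q_1+J+o(1+Q_1)$. If $\sum\Delta^2=\infty$, then $Q_1\to\infty$, and the first inequality gives $\limsup|R/Q_1-1|\leqslant6\epsilon^2$ for every $\epsilon$. This is again the assertion.
\end{proof}

\section{The zeta function of a general quantum graph}\label{sec:graph}

We return to the operator of Section \ref{sec:model}. From now on $Q$ and $J$ are the sums over the bonds of the quantities in Section \ref{sec:bond}, so that $Q$ is given by (\ref{eq:Q}) with the function $D$ of (\ref{eq:E}).

\subsection{The secular equation.}

\begin{lemma}\label{lem:secular}
The function $F$ is entire of order at most $1/2$. Its zeros, counted with multiplicity, are the numbers $-\lambda_j$.
\end{lemma}

\begin{proof}
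Let $\psi$ solve (\ref{eq:system}) on every bond, and let $\vc$ list the values $\psi_b(0)$ followed by the values $\psi_b^{[1]}(0)$. Then $\A\vp+\B\vp^{[1]}=\Phi(\gamma)\vc$, where
\[
\Phi(\gamma)=\A\begin{pmatrix}\UI&0\\ \mathbf C&\mathbf S\end{pmatrix}+\B\begin{pmatrix}0&\UI\\-\mathbf C^{[1]}&-\mathbf S^{[1]}\end{pmatrix}=\big(\A+\B M(\gamma)\big)\begin{pmatrix}\UI&0\\ \mathbf C&\mathbf S\end{pmatrix}\ .
\]
So $F$ is a constant multiple of the entire function $\det\Phi$. In the variables $\psi$ and $\psi^{[1]}/(1+|\gamma|^{1/2})$, the matrix in (\ref{eq:system}) has $L^1$ norm $O(1+|\gamma|^{1/2})$. Gronwall's inequality gives the bound on the order.

The kernel of $\Phi(\gamma)$ is isomorphic to $\ker(H+\gamma)$. The order of vanishing of $\det\Phi$ at $\gamma_1$ equals $\dim\ker\Phi(\gamma_1)$ provided $\Phi'(\gamma_1)$ induces an injective map from the kernel of $\Phi(\gamma_1)$ to its cokernel. If it did not, there would be $\vc_0\neq\vz$ and $\vc_1$ with
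\[
\Phi(\gamma_1)\vc_0=\vz\ ,\qquad\Phi'(\gamma_1)\vc_0+\Phi(\gamma_1)\vc_1=\vz\ .
\]
Let $\psi$ be the solution with initial data $\vc_0+(\gamma-\gamma_1)\vc_1$. At $\gamma=\gamma_1$ both $\psi$ and $\partial_\gamma\psi$ lie in the domain of $H$, with $(H+\gamma_1)\psi=0$ and $(H+\gamma_1)\partial_\gamma\psi=-\psi\neq0$. This is impossible for a self-adjoint operator.
\end{proof}

Since $F$ has no poles, the cancellations that are excluded in \cite{HK} by a genericity assumption play no role. The lemma shows that the series (\ref{eq:zeta}) converges absolutely for $\re s>1/2$. Let $k$ be the number of eigenvalues $\lambda_j\leqslant0$. By Hadamard's theorem there is a constant $\kappa\neq0$ such that
\begin{equation}\label{eq:hadamard}
F(\gamma)=\kappa\prod_{j<k}(\lambda_j+\gamma)\prod_{j\geqslant k}\Big(1+\frac\gamma{\lambda_j}\Big)\ ,\qquad\text{and so}\qquad\cD=\kappa\prod_{\lambda_j<0}\lambda_j\ .
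\end{equation}

\subsection{Asymptotics of the secular function.}

\begin{lemma}\label{lem:asymptotics}
There are a number $\gamma_0\geqslant0$ and real functions $\tilde R$ and $\tilde\rho$, with $t^{-1}\leqslant\tilde\rho(t)\to0$, such that
\begin{equation}\label{eq:Fasymp}
F(\gamma_0+t^2)=t^{N-B}\,\ue^{t\cL+\tilde R(t)}\big(1+O(\tilde\rho)\big)\ ,\qquad\tilde R=Q+J+o(1+Q)\ .
\end{equation}
Under the hypotheses of Theorem \ref{thm:holder}, $|\tilde R-Q|+\tilde\rho=O(t^{2s_1}\log t)$.
\end{lemma}

\begin{proof}
Choose $\gamma_0\geqslant0$ so large that, on every bond,
\[
\int_0^{L_b}\big(a\psi'^2-2\sigma\psi\psi'+\gamma_0a\psi^2\big)\,\ud x>0
\]
for all real non-zero $\psi\in H^1(0,L_b)$. Let $\varphi=C_b(\cdot\,;\gamma_0)$, which belongs to $H^1$ by (\ref{eq:system}). For $\psi=\varphi$ the integrand is $(\varphi\varphi^{[1]})'$. If $\varphi(x_0)=0$, the integral would vanish for the function equal to $\varphi$ on $[0,x_0]$ and to zero elsewhere. Hence $\varphi>0$ on the closed bond.

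Put $\tilde w=w+2\log\varphi$ and $\tilde a=\ue^{\tilde w}=a\varphi^2$. If $\psi=\varphi f$ solves (\ref{eq:system}) with $\gamma=\gamma_0+t^2$, then
\[
\tilde af'=\varphi\psi^{[1]}-\varphi^{[1]}\psi\ ,\qquad(\tilde af')'=t^2\,\tilde af\ .
\]
Thus Section \ref{sec:bond} applies to $\tilde w$, and we mark the resulting quantities with a tilde. Since $\varphi(0)=1$ and $\varphi^{[1]}(0)=0$,
\[
C_b=\varphi\tilde C_b\ ,\qquad S_b=\varphi\tilde S_b\ ,\qquad\frac{S_b^{[1]}}{S_b}=\frac1{\varphi^2}\frac{\tilde S_b^{[1]}}{\tilde S_b}+\frac{\varphi^{[1]}}\varphi\ .
\]
Let $\tilde R$, $\tilde Q$ and $\tilde\rho$ be the sums over the bonds. In Lemma \ref{lem:solutions} the factors $\varphi(L_b)$ cancel, and the off-diagonal entries of (\ref{eq:M}) are exponentially small. We find
\[
\prod_bS_b=\frac{\ue^{t\cL+\tilde R(t)}}{(2t)^B\sqrt{\det\va}}\big(1+O(\tilde\rho)\big)\ ,\qquad M=-t\big(\va+O(\tilde\rho)\big)\ .
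\]
By (\ref{eq:block}), $\det(\A+\B M)=c_Nt^N(1+O(\tilde\rho))$. This proves the formula for $F$.

It remains to return from $\tilde w$ to $w$. Their difference lies in $H^1$, so they have the same jumps. A function $f\in H^1$ has $D(h)\leqslant h^2\|f'\|_2^2$, and therefore $Q(t)=O(t^{-1})$. Since $\sqrt{Q(t)}$ is a seminorm in $w$,
\begin{equation}\label{eq:Qtilde}
\tilde Q=Q+O\big(\sqrt{Q/t}+t^{-1}\big)\ .
\end{equation}
Lemma \ref{lem:nonlinear} now gives $\tilde R=Q+J+o(1+Q)$.

Under the hypotheses of Theorem \ref{thm:holder} we have $\tilde w\in C^\alpha$, because $H^1\subset C^{1/2}$, and $Q=O(t^{1-2\theta})$. By (\ref{eq:Qtilde}), $\tilde Q=O(t^{1-2\theta})$ and $\tilde Q-Q=O(t^{-\theta})$. The last part of Lemma \ref{lem:nonlinear} then gives
\[
|\tilde R-Q|+\tilde\rho=O\big(\rho_\alpha^2\,t^{1-2\theta}+\rho_\alpha+t^{-\theta}\big)=O(t^{2s_1}\log t)\ .\qedhere
\]
\end{proof}

\subsection{Zeta function calculation.}

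For a function $f$ on $[1,\infty)$ we write
\[
\cM[f](s)=2s\int_1^\infty t^{-2s-1}f(t)\,\ud t\ .
\]
For $s>0$ this is the mean of $f$ with respect to a probability measure, which escapes to infinity as $s\downarrow0$.

\begin{theorem}\label{thm:zeta}
For $1/2<\re s<1$,
\begin{equation}\label{eq:rep}
\zeta(s)=X_0(s)+\frac{\sin\pi s}\pi\Big(\frac{2s\cL}{2s-1}+\cM[\cR](s)\Big)\ .
\end{equation}
Here $X_0$ is holomorphic for $-1/2<\re s<1$, with $X_0(0)=\zeta_0$ and $\exp(-X_0'(0))=\cD$. The function $\cR$ is real and continuous, and
\begin{equation}\label{eq:cR}
\cR=Q+J+o(1+Q)\ .
\end{equation}
Under the hypotheses of Theorem \ref{thm:holder}, $\cR-Q=O(t^{2s_1}\log t)$.
\end{theorem}

\begin{proof}
Put $\mu_j=\lambda_j+\gamma_0$ and
\[
\zeta_+(s)=\sum_{j\geqslant k}\mu_j^{-s}\ ,\qquad G(t)=\sum_{j\geqslant k}\log\Big(1+\frac{t^2}{\mu_j}\Big)\ ,\qquad\Pi=\prod_{j\geqslant k}\frac{\mu_j}{\lambda_j}\ .
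\]
By (\ref{eq:hadamard}), $F(\gamma_0+t^2)=\kappa\Pi\,\ue^{G(t)}\prod_{j<k}(\mu_j+t^2)$. Comparison with (\ref{eq:Fasymp}) shows that $\kappa>0$, and that the function $\cR$ defined by
\begin{equation}\label{eq:G}
G(t)=t\cL+(N-B-2k)\log t-\log(\kappa\Pi)+\cR(t)
\end{equation}
satisfies $\cR=\tilde R+O(\tilde\rho)$. The assertions about $\cR$ now follow from Lemma \ref{lem:asymptotics}.

For $\mu>0$ and $0<\re s<1$,
\[
\int_0^\infty t^{-2s-1}\log\Big(1+\frac{t^2}\mu\Big)\,\ud t=\frac{\pi\,\mu^{-s}}{2s\sin\pi s}\ .
\]
For $1/2<\re s<1$ we may sum over $j$ under the integral, which gives
\[
\zeta_+(s)=\frac{\sin\pi s}\pi\,2s\int_0^\infty t^{-2s-1}G(t)\,\ud t\ .
\]
Inserting (\ref{eq:G}) on $[1,\infty)$ we obtain (\ref{eq:rep}) with
\[
X_0(s)=\zeta(s)-\zeta_+(s)+\frac{\sin\pi s}\pi\Big(2s\int_0^1t^{-2s-1}G(t)\,\ud t+\frac{N-B-2k}{2s}-\log(\kappa\Pi)\Big)\ .
\]
The integral is holomorphic for $\re s<1$, because $G(t)=O(t^2)$ near zero. In
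\[
\zeta(s)-\zeta_+(s)=\sum_{\lambda_j<0}\lambda_j^{-s}+\sum_{j\geqslant k}\big(\lambda_j^{-s}-\mu_j^{-s}\big)
\]
the terms of the series are $O(\lambda_j^{-\re s-1})$, locally uniformly in $s$. This difference is therefore holomorphic for $\re s>-1/2$. At zero its value is $k-n$ and its derivative is $\log\Pi-\sum_{\lambda_j<0}\log\lambda_j$. Hence $X_0(0)=\zeta_0$ and $X_0'(0)=-\log\kappa-\sum_{\lambda_j<0}\log\lambda_j$. By (\ref{eq:hadamard}), $\exp(-X_0'(0))=\cD$.
\end{proof}

\section{Analytic continuation and the spectral determinant}\label{sec:proofs}

The link between (\ref{eq:rep}) and the function $E$ is the integral $\int_0^\infty t^{1-2s}\ue^{-2th}\,\ud t=\Gamma(2-2s)(2h)^{2s-2}$. With (\ref{eq:E}) and (\ref{eq:Q}) it gives
\begin{equation}\label{eq:MQ}
\cM[Q](s)=2^{2s-3}\,\Gamma(2-2s)\,E(s)-2s\int_0^1t^{-2s-1}Q(t)\,\ud t\ .
\end{equation}
This holds for $1/2<\re s<1$. By Tonelli's theorem it also holds for real $0<s<1$, where both sides may be infinite. Since $Q(t)=O(t^2)$ near zero, the last term is holomorphic for $\re s<1$ and vanishes at $s=0$.

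\begin{proof}[Proof of Theorem \ref{thm:abscissa}]
By (\ref{eq:cR}) there is a constant $c>0$ with $Q/2\leqslant\cR+c\leqslant2Q+2c$ on $[1,\infty)$. By (\ref{eq:MQ}), for $0<s<1$ the integral $\cM[\cR+c](s)$ converges exactly when $E(s)<\infty$. So $\cM[\cR]=\cM[\cR+c]-c$ is holomorphic for $\re s>s_*$. The function $(2s\sin\pi s-1)/(2s-1)$ is entire, and the first assertion follows from (\ref{eq:rep}).

Landau's theorem \cite[Chapter II, \S5]{Wi} states that the Laplace transform of a non-negative function is singular at its abscissa of convergence, when this is finite. If $s_*>0$ it shows, in the variable $\log t$, that $\cM[\cR+c]$ is singular at $s_*$. Since $\sin\pi s_*\neq0$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
If $s_*>0$ then $E(s)=\infty$ for small $s$, and by Theorem \ref{thm:abscissa} there is no one-sided determinant. Suppose that $s_*=0$. Then the required continuation to $\re s>0$ exists, and (\ref{eq:rep}) holds for $0<s<1/2$.

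Given $\epsilon>0$, (\ref{eq:cR}) shows that $|\cR-Q-J|\leqslant\epsilon(1+Q)$ outside a bounded interval. That interval contributes $O(s)$ to $\cM[\cR-Q-J](s)$. Using (\ref{eq:MQ}) we conclude that $\cM[\cR]=E/8+J+o(1+E)$ as $s\downarrow0$. Now (\ref{eq:rep}) gives
\[
\frac{\zeta(s)-\zeta_0}s=X_0'(0)+J+\frac{E(s)}8\big(1+o(1)\big)+o(1)\ .
\]
The left side has a finite limit if and only if $E(s)$ does. In that case (\ref{eq:MQ}) and Lemma \ref{lem:nonlinear} give
\[
\qv=8\lim_{s\downarrow0}\cM[Q](s)\geqslant8\liminf_{t\to\infty}Q(t)\geqslant\sum\Delta^2\ .
\]
Hence $J=\sum g(\Delta)$ and ${\det}'H=\cD\exp(-\qv/8-J)$, which is (\ref{eq:main}). Finally $\cD\neq0$, and the two factors that multiply it in (\ref{eq:main}) lie in $(0,1]$. Both equal $1$ exactly when $\qv=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
By (\ref{eq:rep}) and (\ref{eq:MQ}), for $1/2<\re s<1$,
\[
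X(s)=X_0(s)+\frac{2s\sin\pi s}\pi\Big(\int_1^\infty t^{-2s-1}(\cR-Q)\,\ud t-\int_0^1t^{-2s-1}Q\,\ud t\Big)\ .
\]
By the last assertion of Theorem \ref{thm:zeta} both integrals are holomorphic for $s_1<\re s<1$. So is $X_0$, because $s_1\geqslant-1/4$. The factor in front of the integrals has a double zero at $s=0$, so $X(0)=X_0(0)$ and $X'(0)=X_0'(0)$. The final statement follows on expanding the definition of $X$ at $s=0$.
\end{proof}

\section{Comparison with known spectral determinants}\label{sec:compare}

We first record a range in which the classical formula holds with the usual definition of the determinant.

\begin{corollary}\label{cor:classical}
Suppose that every $w_b$ lies in $C^\beta$ or in $H^\beta$ for some $\beta>1/2$. Then $\zeta$ is holomorphic at the origin, $\zeta(0)=\zeta_0$ and ${\det}'H=\cD$. For Schr\"odinger operators $(w=0)$ with potentials in $H^{-1}$, the only singularity of $\zeta$ in $\re s>-1/4$ is the pole at $s=1/2$.
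\end{corollary}

\begin{proof}
We may assume $\beta<1$. Then $w_b\in C^{\beta-1/2}$ and $D(h)=O(h^{2\beta})$. By (\ref{eq:E}), $E$ is holomorphic for $\re s>1/2-\beta$ and $E(0)=0$. Apply Theorem \ref{thm:holder} with $\alpha=\beta-1/2$ and $\theta=\beta$. For $w=0$ take $\alpha=1/2$ and $\theta=1$.
\end{proof}

For the Laplace operator $S_b(L_b;t^2)=t^{-1}\sinh tL_b$, and $\det(\A+\B M(t^2))$ is the function $\hat f(t)$ of \cite{HK}. In the absence of zero modes we obtain
\[
{\det}'(-\triangle)=\frac{2^B\hat f(0)}{c_N}\prod_{b=1}^BL_b\ .
\]
This is Theorem 1 of \cite{HK}, except that the arXiv text prints the product of the lengths in the denominator. The Dirichlet interval, whose determinant is $2L$, confirms that it belongs in the numerator, as in \cite{HKT}. With smooth potentials we recover Theorem 1 of \cite{HKT}. For an example with a zero mode, the star with Neumann conditions at all vertices has
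\[
F(t^2)=\frac{2^B}B\Big(\prod_b\cosh tL_b\Big)\,t\sum_b\tanh tL_b\ .
\]
Thus $\cD=2^B\cL/B$, in agreement with the star graph calculation in \cite{HK}.

For one bond with Dirichlet conditions and $\sigma=0$,
\begin{equation}\label{eq:dirichlet}
\cD=2\sqrt{a(0)a(L)}\int_0^L\frac{\ud x}{a(x)}\ .
\end{equation}
For smooth $a$ this is the determinant of the supersymmetric Hamiltonian found in \cite{HKT}. It also provides an independent check of the jump factor. Let $a$ equal a constant $a_-$ on the first half of the bond and $a_+=a_-\ue^\Delta$ on the second. Then $S(L;t^2)=(a_-^{-1}+a_+^{-1})(2t)^{-1}\sinh tL$. The spectrum is that of the free interval, so the determinant is $2L$. On the other hand (\ref{eq:dirichlet}) gives $\cD=2L\cosh(\Delta/2)$, exactly as (\ref{eq:main}) requires.

Finitely many jumps can be treated as additional vertices, or as point interactions in the sense of \cite{FS}. Theorem \ref{thm:det} also covers jumps that accumulate or are dense.

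\begin{corollary}
If every $w_b$ has bounded variation, then $H$ has the one-sided determinant $\cD\prod\sech(\Delta/2)$.
\end{corollary}

\begin{proof}
On each bond, in the notation of Lemma \ref{lem:quadratic},
\[
\frac{\overline D(h)}h=\iint\Big(1-\frac{|x-x'|}h\Big)_+\,\ud w(x)\,\ud w(x')\ .
\]
By dominated convergence this tends to $\sum\Delta^2$ as $h\downarrow0$. Since $\overline D-D=o(h)$, we have $\qv=\sum\Delta^2$.
\end{proof}

\section{Graphs at the critical regularity}\label{sec:critical}

In both of the following examples $\sigma$, $\A$ and $\B$ are arbitrary.

\subsection{Brownian impedance.}

\begin{corollary}
Let each $w_b-w_b(0)$ be $\beta_b$ times a standard Brownian motion. Almost surely the only singularity of $\zeta$ in $\re s>-1/4$ is the pole at $s=1/2$, and
\[
{\det}'H=\cD\,\exp\Big(-\frac18\sum_{b=1}^B\beta_b^2L_b\Big)\ .
\]
\end{corollary}

\begin{proof}
Consider the contribution of one bond to $E$. For $h\leqslant L$ the increments $w(x+h)-w(x)$ are centered Gaussian variables with covariance $\beta^2(h-|x-x'|)_+$. Hence $D(h)$ has mean $\beta^2h(L-h)$ and variance at most $\frac43\beta^4Lh^3$. The mean of $|D(h)-\beta^2Lh|$ is therefore $O(h^{3/2})$. By Tonelli's theorem, applied along a sequence $s\downarrow-1/4$, the integral in
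\[
E(s)=\beta^2L^{1+2s}+2s\int_0^Lh^{2s-2}\big(D(h)-\beta^2Lh\big)\,\ud h
\]
almost surely converges absolutely for all $\re s>-1/4$. In particular $E(0)=\beta^2L$. Brownian paths lie in $C^\alpha$ for every $\alpha<1/2$, so we may apply Theorem \ref{thm:holder} with $\theta=\alpha\uparrow1/2$.
\end{proof}

On one bond with $\sigma=0$, the operator $-H/2$ generates Brox's diffusion in a Brownian environment \cite{Br}. With Dirichlet conditions its determinant, in the usual sense, is
\[
\det H=2\,\ue^{-\beta^2L/8}\int_0^L\exp\Big(\frac{w(0)+w(L)}2-w(x)\Big)\,\ud x\ .
\]
The exponent in the integrand is a centered Gaussian variable of variance $\beta^2L/4$. The mean of the determinant is therefore $2L$, the value for the free interval. If smooth functions converge uniformly to $w$, their determinants converge to (\ref{eq:dirichlet}), which exceeds $\det H$ by the factor $\ue^{\beta^2L/8}$. So (\ref{eq:main}) cannot be obtained by passing to the limit in the classical formula.

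\subsection{Lacunary impedance.}

Let $w$ vanish except on one bond, of length $2\pi$, where
\begin{equation}\label{eq:lacunary}
w(x)=\sum_{j=1}^\infty\varepsilon_j\,2^{-\alpha j}\cos(2^jx)\ ,\qquad\varepsilon_j\in\{0,1\}\ ,\qquad\frac14<\alpha\leqslant\frac12\ .
\end{equation}
Splitting the sum for $w(x+h)-w(x)$ at $2^j\approx1/h$ shows that $w\in C^\alpha$. For the periodic extension of $w$, orthogonality gives
\[
D_{\rm per}(h)=\int_0^{2\pi}|w(x+h)-w(x)|^2\,\ud x=4\pi\sum_j\varepsilon_j\,4^{-\alpha j}\sin^2(2^{j-1}h)\ .
\]
The difference $D_{\rm per}-D$ is bounded, and is $O(h^{1+2\alpha})$ near zero. Hence, for $1/2-\alpha<\re s<1/2$,
\begin{equation}\label{eq:Elac}
E(s)=8\pi s\,I(s)\,\Theta\big(2^{1-2\alpha-2s}\big)+s\,E_1(s)\ ,\qquad\Theta(\xi)=\sum_j\varepsilon_j\,\xi^j\ .
\end{equation}
Here $E_1$ and $I(s)=\int_0^\infty h^{2s-2}\sin^2(h/2)\,\ud h$ are holomorphic for $-\alpha<\re s<1/2$, and $I(0)=\pi/4$.

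\begin{corollary}\label{cor:lacunary}
Let $w\in C^{1/2}$ be given by {\rm(\ref{eq:lacunary})} with $\alpha=1/2$.
\begin{enumerate}
\item[(i)] $H$ has a one-sided determinant if and only if the density $\delta=\lim_{m\to\infty}m^{-1}\sum_{j\leqslant m}\varepsilon_j$ exists. In that case ${\det}'H=\cD\exp\big(-\pi^2\delta/(8\log2)\big)$.
\item[(ii)] If $(\varepsilon_j)$ is not eventually periodic, the imaginary axis is a natural boundary of $\zeta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{eq:Elac}), $E(s)=2\pi^2s\,\Theta(4^{-s})+o(1)$ as $s\downarrow0$. So $\qv$ exists exactly when the Abel mean $\lim_{\xi\uparrow1}(1-\xi)\Theta(\xi)$ does. For a bounded sequence the Abel and Ces\`aro means exist together and are equal, by the theorems of Frobenius and of Hardy and Littlewood \cite{Ha}. When they exist, $\qv=\pi^2\delta/\log2$, and Theorem \ref{thm:det} gives (i).

Szeg\H{o}'s theorem \cite{Sz} states that a power series whose coefficients take finitely many values has the unit circle as a natural boundary, unless the coefficients are eventually periodic. Suppose that $\zeta$ continued meromorphically across a point of the imaginary axis. By Theorem \ref{thm:holder} so would $E$. Since $I$ does not vanish identically, (\ref{eq:Elac}) would then continue $\Theta$ across an arc of the unit circle. This proves (ii).
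\end{proof}

Thus the H\"older condition in Corollary \ref{cor:classical} cannot be relaxed to $\beta=1/2$.

The same family shows what Theorem \ref{thm:holder} adds to Theorem \ref{thm:det}. Take $1/4<\alpha<1/2$ and all $\varepsilon_j=1$, so that $w$ is a Weierstrass function. Then $s_*=1/2-\alpha$, and there is no one-sided determinant. However $\Theta(\xi)=\xi/(1-\xi)$, so (\ref{eq:Elac}) continues $E$ meromorphically past the line $\re s=s_*$, with $E(0)=0$. The zeta function is therefore meromorphic for $\re s>s_1$ and holomorphic at the origin, and $\exp(-\zeta'(0))=\cD$.

\section{Conclusions}

We have extended the determinant formula of Harrison and Kirsten to every finite quantum graph with self-adjoint matching conditions, a potential in $H^{-1}$ and a regulated logarithmic impedance. Within this class Theorem \ref{thm:det} gives a necessary and sufficient condition for the one-sided determinant to exist, and evaluates it. The matching conditions and the potential enter only through the classical factor $\cD$. The remaining factor depends only on the quadratic variation and the jumps of the logarithmic impedance.

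The calculation rests on the exact identity (\ref{eq:exact}) and on the comparison of its remainder with a quadratic form in Lemma \ref{lem:nonlinear}. The same comparison locates the first singularity in the right half-plane beyond the Weyl pole, Theorem \ref{thm:abscissa}. For H\"older exponents above $1/4$ it reduces the continuation of $\zeta$ to the origin to that of the double integral (\ref{eq:E}), Theorem \ref{thm:holder}. We have not treated the continuation to $s=-1/2$, which would be needed for the vacuum energy of these graphs.

\end{document}
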